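# A short proof of the Chae–Lee blow-up criteria and small-data theorems for Hall-MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Serrin-type blow-up criterion of Chae and Lee for the three-dimensional Hall-MHD system with a single energy estimate. The estimate rests on one elementary telescoping lemma and quotes no commutator or product inequality. It also gives the BMO criterion and, combined with the triangle inequality in frequency, both of their small-data theorems. The original proof of the BMO criterion uses a logarithmic inequality that is false, and our argument avoids it.

## 1. Statements and background

Write $J=\operatorname{curl}B$. The viscous resistive Hall-MHD system on $\mathbb R^3$ is

$$
\begin{aligned}
\partial_tu-\Delta u+\nabla\pi&=\operatorname{div}(B\otimes B-u\otimes u),\\
\partial_tB-\Delta B&=\operatorname{curl}\big((u-J)\times B\big),\qquad \operatorname{div}u=\operatorname{div}B=0 .
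\end{aligned}\tag{1}
$$

Throughout,
$$U=(u,B),\qquad W=(u,B,\nabla B),\qquad \Lambda=(-\Delta)^{1/2}.$$
We write $\|\cdot\|_r$ for the $L^r$ norm and put $\|U\|_{H^m}^2=\|U\|_2^2+\|\Lambda^mU\|_2^2$.

Fix an integer $m>5/2$ and divergence-free data $u_0,B_0\in H^m$. The only result about (1) that we import is the local theory of Chae, Degond and Liu [2, Theorem 2.2(i) and Proposition 3.2], which the statements below presuppose. It gives a unique maximal solution
$$U\in C([0,T^*);H^m)\cap L^2_{\rm loc}([0,T^*);H^{m+1}),$$
and $T^*=\infty$ if $\|U(t)\|_{H^m}$ stays bounded. Since $H^m$ is an algebra, $\partial_tU\in L^2_{\rm loc}([0,T^*);H^{m-1})$, which justifies the energy computations below. In particular,
$$\|U(t)\|_2^2+2\int_0^t\|\nabla U\|_2^2\,ds=\|U_0\|_2^2.\tag{2}$$

**Theorem A (blow-up criteria).** *Let $T\le T^*$ be finite. Let $p,\beta\in(3,\infty]$, $\frac3p+\frac2q\le1$ and $\frac3\beta+\frac2\gamma\le1$. The following are equivalent:*

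- *(a) $\sup_{t<T}\|U(t)\|_{H^m}<\infty$;*
- *(b) $u\in L^q(0,T;L^p)$ and $\nabla B\in L^\gamma(0,T;L^\beta)$;*
- *(c) $u,\nabla B\in L^2(0,T;\mathrm{BMO})$.*

Taking $T=T^*$ and negating gives the main result of Chae and Lee, Theorems 1 and 2 of [1].

**Theorem B (small data).** *There is an absolute constant $c>0$ such that, if*
$$\|u_0\|_{\dot H^{1/2}}+\|B_0\|_{\dot H^{1/2}}+\|B_0\|_{\dot H^{3/2}}<c,$$
*then $T^*=\infty$ and $\sup_{t\ge0}\|U(t)\|_{H^m}\le C_m\|U_0\|_{H^m}$.*

This contains Theorems 3 and 4 of [1], as explained at the end of Section 5.

### Previous results

Chae and Lee prove the Serrin criterion with an $H^1$ estimate and an $H^m$ estimate, of five terms each, linked by interpolation. These use commutator, product and Gagliardo–Nirenberg inequalities. The BMO criterion takes a third estimate, based on bilinear BMO inequalities and a logarithmic Sobolev inequality. Each small-data theorem takes two more estimates.

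The BMO criterion was also obtained by Wan and Zhou [3]. Refinements include Dai's low-mode criterion [4], proved by wavenumber splitting and flux estimates, and the Besov criteria of Zhang [5] and of Danchin and Tan [6]. See [7] for a recent account.

The smallness condition of Theorem B is due to Danchin and Tan [6, 8], who also treat rougher data; see [9] for larger spaces. The simplest proof of it that I know is in [8]. It estimates eight terms by fractional Leibniz and commutator inequalities, and then invokes the BMO criterion of [1].

### What is new

The contribution is the proof. I claim no priority for the statements.

1. The Serrin criterion follows from one energy estimate, which uses one cancellation. A single lemma, proved in full below, bounds all the nonlinear terms at once. There is no preliminary $H^1$ estimate.
2. The BMO criterion follows from the same estimate, with no bilinear BMO inequality. This also repairs a gap in [1], described in Section 6.
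3. For small data, the fractional Leibniz and commutator inequalities are replaced by an inequality for the sides of a triangle. The BMO criterion is not needed.

These comparisons refer to the arguments in [1] and [8]. I have not made a line-by-line comparison with [3–5].

### Notation

We write $X\lesssim Y$ for $X\le CY$. The letters $N,R,K$ denote integer powers of $2$. Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Set
$$S_N=\chi(D/N),\qquad P_N=S_N-S_{N/2}.$$
These operators are convolutions with rescaled Schwartz functions, so they are uniformly bounded on every $L^r$.

If $\hat g$ is supported in $|\xi|\le2N$, then $g=S_{2N}g$. Hölder's inequality therefore gives Bernstein's inequality
$$\|\nabla^jg\|_\infty\le C_jN^{j+3/r}\|g\|_r\qquad(1\le r\le\infty),\tag{3}$$
with $C_j$ independent of $r$.

## 2. The energy estimate

**Lemma 1.** *Let $k\ge2$ be an integer and let $\lambda,\varepsilon\ge0$. Suppose $f\in H^{k+1}(\mathbb R^3;\mathbb R^d)$ satisfies*
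$$\|S_Nf\|_\infty\le\lambda+\varepsilon N\quad\text{for all }N.$$
*Let*
$$\Phi(f)=\int\partial^{\alpha_1}f_{i_1}\,\partial^{\alpha_2}f_{i_2}\,\partial^{\alpha_3}f_{i_3}\,dx,\qquad|\alpha_1|+|\alpha_2|=k,\quad|\alpha_3|=k+1.$$
*Then*
$$|\Phi(f)|\le C_k\big(\lambda\|\Lambda^kf\|_2+\varepsilon\|\Lambda^{k+1}f\|_2\big)\|\Lambda^{k+1}f\|_2 .$$

*Proof.* One of the first two factors lies in $H^2\subset L^\infty$, so $\Phi$ is continuous on $H^{k+1}$. We may therefore telescope, as in Meyer [10]:
$$\Phi(f)=\sum_N\big(\Phi(S_Nf)-\Phi(S_{N/2}f)\big).$$
Fix $N$ and put $\ell=S_{N/16}f$. Write $S_Nf=\ell+h$ and $S_{N/2}f=\ell+h'$, and expand $\Phi(\ell+h)-\Phi(\ell+h')$.

The terms with three factors $\ell$ cancel. The terms with exactly two factors $\ell$ also cancel. Indeed, the product of these two factors has spectrum in $|\xi|\le N/4$, while $h-h'=P_Nf$ has spectrum in $|\xi|\ge N/2$.

Every remaining term has at least two factors coming from $h$ or $h'$. Estimate two of these in $L^2$, using
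$$|\hat h|,\ |\hat h'|\le|\hat f|\,\mathbf 1_{\{N/16\le|\xi|\le2N\}}.$$
Estimate the third factor in $L^\infty$ by (3), noting that $\ell,h,h'$ are all bounded by $2(\lambda+\varepsilon N)$. This gives
$$
|\Phi(f)|\lesssim\sum_NN^{2k+1}(\lambda+\varepsilon N)\int_{N/16\le|\xi|\le2N}|\hat f|^2\,d\xi
\lesssim\int(\lambda+\varepsilon|\xi|)\,|\xi|^{2k+1}|\hat f|^2\,d\xi .
$$
The Cauchy–Schwarz inequality finishes the proof. ∎

For $\varepsilon>0$, define
$$\lambda(t)=\sup_N\big(\|S_NW(t)\|_\infty-\varepsilon N\big).$$
This function is nonnegative (let $N\to0$), and it is continuous because $W\in C([0,T^*);L^\infty)$. It is a relative of the dissipation wavenumber of Cheskidov and Shvydkoy [11], which Dai [4] adapted to Hall-MHD.

**Proposition 2.** *There are $\varepsilon,C>0$, depending only on $m$, such that for all $t<T^*$,*
$$\|U(t)\|_{H^m}\le\|U_0\|_{H^m}\exp\Big(C\int_0^t\lambda^2\,ds\Big).\tag{4}$$

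*Proof.* Apply $\nabla^m$ to (1), pair with $\nabla^mU$, and integrate by parts:
$$
\begin{aligned}
\frac12\frac d{dt}\|\Lambda^mU\|_2^2+\|\Lambda^{m+1}U\|_2^2
={}&\int\nabla^m(u\otimes u-B\otimes B)\cdot\nabla^{m+1}u+\int\nabla^m(u\times B)\cdot\nabla^mJ\\
&-\int\nabla^m(J\times B)\cdot\nabla^mJ .
\end{aligned}
$$
Expand by the Leibniz rule. The first two integrals are linear combinations of forms $\Phi(U)$ with $k=m$.

In the third integral, the terms $(\partial^\alpha J\times B)\cdot\partial^\alpha J$ vanish, as observed in [2]. In all its other terms, every factor $B$ carries a derivative. So this integral is a linear combination of forms $\Phi(\nabla B)$ with $k=m-1$.

By Lemma 1, the right side is at most
$$C_m\big(\lambda\|\Lambda^mU\|_2+\varepsilon\|\Lambda^{m+1}U\|_2\big)\|\Lambda^{m+1}U\|_2.$$
Take $\varepsilon=1/(2C_m)$. Young's inequality gives $\frac d{dt}\|\Lambda^mU\|_2^2\lesssim\lambda^2\|\Lambda^mU\|_2^2$. Gronwall's lemma and (2) give (4). ∎

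We fix this $\varepsilon$ from now on.

## 3. The Serrin criterion

If (a) holds, then $W$ is bounded in $H^2\subset L^2\cap L^\infty$, so (b) and (c) hold.

*Proof that (b) implies (a).* For $3<r\le\infty$, (3) and Young's inequality give
$$\|S_Nf\|_\infty\le CN^{3/r}\|f\|_r\le\frac\varepsilon2N+C_{r,\varepsilon}\|f\|_r^{r/(r-3)},\tag{5}$$
where the exponent is $1$ if $r=\infty$. Also,
$$\|B\|_\beta\le\|S_1B\|_\beta+\|B-S_1B\|_\beta\lesssim\|U_0\|_2+\|\nabla B\|_\beta.$$
Apply (5) to $u$ with $r=p$, and to $(B,\nabla B)$ with $r=\beta$. We obtain
$$\lambda^2\lesssim\|u\|_p^{2p/(p-3)}+\big(\|U_0\|_2+\|\nabla B\|_\beta\big)^{2\beta/(\beta-3)}.$$
The conditions on the exponents say exactly that $2p/(p-3)\le q$ and $2\beta/(\beta-3)\le\gamma$. Hence $\lambda\in L^2(0,T)$, and (4) gives (a). ∎

This completes the proof of Theorem 1 of [1].

## 4. The BMO criterion

We use two standard kernel bounds. First, $\|P_Nf\|_\infty\lesssim\|f\|_{\rm BMO}$, because the kernel of $P_N$ is a rescaled Schwartz function of mean zero. Second, if $\sigma$ is smooth away from $0$ and homogeneous of degree $s$, then
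$$\|\sigma(D)P_Nf\|_\infty\lesssim N^s\|P_Nf\|_\infty.\tag{6}$$
To see this, cut $\sigma$ off smoothly to an annulus and rescale its kernel.

*Proof that (c) implies (a).* Put
$$M(t)=1+\sup_{N>1}\|P_NW(t)\|_\infty.$$
By (6), $\|P_NB\|_\infty\lesssim N^{-1}\|P_N\nabla B\|_\infty$. So (c) implies $M\in L^2(0,T)$, and this is all we shall use. In particular, the proof also works with $B^0_{\infty,\infty}$ in place of BMO.

Fix $\tau<T$, work on $[0,\tau]$, and set
$$L=4+\log\Big(1+\max_{[0,\tau]}\|U\|_{H^m}\Big).$$
Constants may now depend on $m$, $U_0$, $T$ and $\int_0^TM^2$, but not on $\tau$. We shall show that $\lambda\lesssim M\log L$. The idea is that the equations bound the low frequencies by a power of $L$, so that only $O(\log L)$ dyadic blocks are left to be estimated by $M$.

**Step 1: a crude bound.** By (2) and (3),
$$\|S_NW\|_\infty\lesssim1\quad(N\le1),\qquad\|P_NW\|_\infty\lesssim\min\big(M,\,N^{-1/2}e^L\big)\quad(N>1).$$
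Summing over $N$ gives the usual logarithmic bound $\|W\|_\infty\lesssim ML$ (compare [12]). Since $\int_0^T\|W\|_2^2\lesssim1$ by (2), it follows that
$$\int_0^\tau\|W\|_r^2\,dt\lesssim L^2\qquad\text{uniformly in }2\le r\le\infty.\tag{7}$$

**Step 2: low frequencies.** We claim that
$$\|S_RW(t)\|_\infty\le C_1L^3R\qquad(R\ge1,\ t\le\tau).\tag{8}$$
Since $\|W\|_\infty\lesssim e^L$, we may assume $R\le e^L$.

For the velocity, apply the Leray projection and $P_N$ to the first equation of (1). Duhamel's formula, (6) and (7) give
$$\|P_Nu(t)\|_\infty\lesssim\|u_0\|_\infty+N\int_0^t\|U\|_\infty^2\,ds\lesssim L^2N\qquad(N>1).$$
Summing over $1<N\le R$ and adding $S_1u$ gives $\|S_Ru\|_\infty\lesssim L^2R$.

For the magnetic field, pair the second equation of (1) with $|B|^{r-2}B$, where $r=L\ge4$. The diffusion term has a favourable sign, and $|\operatorname{curl}(|B|^{r-2}B)|\lesssim r|B|^{r-2}|\nabla B|$. Therefore
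$$\frac1r\frac d{dt}\|B\|_r^r\lesssim r\int|u-J|\,|\nabla B|\,|B|^{r-1}\lesssim r\,\|W\|_{2r}^2\,\|B\|_r^{r-1}.$$
Integrating and using (7), we get
$$\|B(t)\|_r\le\|B_0\|_2+\|B_0\|_\infty+CrL^2\lesssim L^3.$$
Since $R^{3/r}\le e^3$, (3) gives $\|S_R(B,\nabla B)\|_\infty\lesssim L^3R$. This proves (8).

**Step 3: conclusion.** Let $K\ge2$ be the least power of $2$ with $\varepsilon K\ge C_1L^3$. For $N\ge K$, apply (8) with $R=N/K$:
$$\|S_NW\|_\infty\le\|S_{N/K}W\|_\infty+M\log_2K\le\varepsilon N+M\log_2K.$$
For $N<K$, Step 1 gives $\|S_NW\|_\infty\le C+M\log_2K$. Hence $\lambda\lesssim M\log L$, and (4) yields
$$L\le C+C(\log L)^2 .$$
This bounds $L$ independently of $\tau$, which is (a). Theorem A is proved. ∎

## 5. Small data

*Proof of Theorem B.* Following Danchin and Tan [6, 8], introduce the electron velocity $v=u-J$, and put $Z=(u,B,v)$. Since $\operatorname{div}B=0$, we have $|\xi||\hat B|=|\hat u-\hat v|$. Thus $|\hat Z|$ and $|\hat W|$ are pointwise comparable. Set
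$$a=\|Z\|_{\dot H^{1/2}},\qquad b=\|Z\|_{\dot H^{3/2}}.$$

With $F=B\cdot\nabla B-u\cdot\nabla u-\nabla\pi$, system (1) gives
$$(\partial_t-\Delta)Z=\big(F,\ \ B\cdot\nabla v-v\cdot\nabla B,\ \ F-\operatorname{curl}\operatorname{curl}(v\times B)\big).$$
Pair this with $\Lambda Z$. Since $u$ and $v$ are divergence-free, the pressure drops out and $\operatorname{curl}\operatorname{curl}\Lambda v=\Lambda^3v$. Hence
$$\tfrac12(a^2)'+b^2\le C\|Z\|_3\|\nabla Z\|_3\|\Lambda Z\|_3+|H|,\qquad H=\int B\cdot(\Lambda^3v\times v).$$
The first term on the right is at most $Cab^2$, by the Sobolev embedding $\dot H^{1/2}\subset L^3$.

Write $H$ in Fourier variables, with $r_i=|\xi_i|$. The cross product is antisymmetric, so exchanging $\xi_1$ and $\xi_2$ gives
$$H=\text{const}\int_{\xi_1+\xi_2+\xi_3=0}(r_1^3-r_2^3)\,\hat B(\xi_3)\cdot\big(\hat v(\xi_1)\times\hat v(\xi_2)\big).$$
The numbers $r_1,r_2,r_3$ are the sides of a triangle, so $|r_1-r_2|\le\min(r_3,\,r_1+r_2)$. Therefore
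$$|r_1^3-r_2^3|=|r_1-r_2|\big(3r_1r_2+(r_1-r_2)^2\big)\le3r_3\,(r_1r_2+r_1r_3+r_2r_3).$$
Define $g$ by $\hat g=|\hat Z|$. Then $|\hat v|\le\hat g$ and $|\xi||\hat B|\le2\hat g$. By symmetry in the three variables,
$$|H|\lesssim\int_{\xi_1+\xi_2+\xi_3=0}r_1r_2\,\hat g(\xi_1)\hat g(\xi_2)\hat g(\xi_3)=C\int g\,(\Lambda g)^2\,dx\lesssim\|g\|_3\|\Lambda g\|_3^2\lesssim ab^2.$$

We have shown that $\frac12(a^2)'+b^2\le C_0ab^2$, with $C_0$ absolute. Choose $c$ so small that $C_0a(0)<\frac12$. By continuity, $a$ is then nonincreasing, and
$$a(t)^2+\int_0^tb^2\,ds\le a(0)^2\qquad(t<T^*).$$
Finally, (5) with $r=6$ and Sobolev's inequality give
$$\lambda^2\lesssim\|W\|_6^4\lesssim\|\Lambda Z\|_2^4\le a^2b^2 .$$
Thus $\int_0^{T^*}\lambda^2\le C_ma(0)^4$. By (4), $\|U(t)\|_{H^m}\le C_m\|U_0\|_{H^m}$ on $[0,T^*)$, and so $T^*=\infty$. ∎

**Theorems 3 and 4 of [1].** We have
$$\|f\|_{\dot H^{1/2}}\le\|f\|_2^{2/3}\|f\|_{\dot H^{3/2}}^{1/3},\qquad\|f\|_{\dot H^s}\lesssim\|f\|_{\dot B^s_{2,1}}.$$
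So Theorem B gives a unique global solution in $L^\infty(0,\infty;H^m)$ under either of the hypotheses of [1]:

- $\|u_0\|_{\dot H^{3/2}}+\|B_0\|_{\dot H^{3/2}}$ is small in terms of $\|U_0\|_2$ (their Theorem 3);
- $\|u_0\|_{\dot B^{1/2}_{2,1}}+\|B_0\|_{\dot B^{3/2}_{2,1}}$ is small in terms of $\|B_0\|_2$ (their Theorem 4).

The statement of their Theorem 3 does not display the dependence on $\|U_0\|_2$, but their proof chooses the threshold by this same interpolation with $L^2$. With an absolute threshold, taking $B=0$ and rescaling would turn that theorem into large-data global regularity for the Navier–Stokes equations.

## 6. The gap in the original BMO argument

This section is not used in the proofs above. The proof of Theorem 2 in the arXiv version of [1] relies on the inequality
$$\|\nabla B\|_\infty\le C\Big(1+\|\nabla B\|_{\rm BMO}\log^{1/2}\big(e+\|B\|_{H^m}\big)\Big).\tag{9}$$
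This fails, even for divergence-free fields.

Take a divergence-free $\phi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\nabla\phi(0)\ne0$, and let
$$B_n(x)=\sum_{j=1}^n2^{-j}\phi(2^jx).$$
Then $|\nabla B_n(0)|=n|\nabla\phi(0)|$ and $\|B_n\|_{H^m}\lesssim2^{mn}$. On any ball of radius $\rho$, the function $(\nabla\phi)(2^jx)$ has mean oscillation at most $C\min\{2^j\rho,(2^j\rho)^{-3}\}$. The first bound comes from its Lipschitz constant and the second from its $L^1$ norm. Summing over $j$ gives $\|\nabla B_n\|_{\rm BMO}\lesssim1$. So (9) would imply $n\lesssim\sqrt n$.

With the correct power $1$ of the logarithm, the argument of [1] gives only
$$X'\lesssim\big(1+\|(u,\nabla B)\|_{\rm BMO}^2\big)X\log^2X,\qquad X=e+\|U\|_{H^m}^2,$$
which does not exclude blow-up. Section 4 reduces the factor $L^2$ to $(\log L)^2$, which is enough.
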